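\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Existence of the large volume limit of the non-equilibrium potential for reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Craciun, Gopalkrishnan and Wiuf showed that the scaled non-equilibrium potential of a complex balanced or birth-death reaction system converges to a Lyapunov function of the rate equations, and asked for which other systems this happens. Freidlin--Wentzell theory gives an answer when the rate equations have finitely many recurrent classes. We remove this hypothesis. Suppose that no siphon can be emptied and that the stationary distributions are exponentially tight. If the stoichiometric subspace has dimension at most three, we prove that the limit exists and is a Lyapunov function, for every network and all rate constants, chaotic regimes included. In any dimension we prove the same, unless the rate equations have a continuum of aperiodic minimal sets with extra zero Lyapunov exponents. The limit is the unique solution of a deterministic flux balance problem.
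\end{abstract}

\section{Introduction}

A reaction network can be modeled by differential equations for concentrations or by a Markov chain for molecule counts. Kurtz's theorem \cite{Kurtz} links the two models on bounded time intervals as the volume $V$ grows. It does not describe the stationary distribution $\pi^V$, which records, among other things, how the chain divides its time between competing attractors.

Anderson, Craciun, Gopalkrishnan and Wiuf \cite{ACGW} found a link at this level. For a complex balanced system, where $\pi^V$ has product form \cite{ACK}, they showed that $-V^{-1}\ln\pi^V$ converges to the Lyapunov function of Horn and Jackson \cite{HJ}. They proved a similar result for birth-death systems and asked how far the phenomenon extends. Their proofs start from a formula for $\pi^V$, which few networks have.

The question has two parts: whether a limit must be a Lyapunov function, and whether the limit exists. The first part is understood in outline. A limit solves a Hamilton--Jacobi equation, and this prevents it from increasing along trajectories \cite{FG,GL,Snarski}. The equation does not settle the second part, because it typically has many solutions once there are several recurrent sets.

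The classical existence theorem is due to Freidlin and Wentzell \cite[Chapter~6]{FW}. It assumes that all $\omega$-limit sets lie in \emph{finitely many} classes, within each of which the noise can move the system at no exponential cost. Agazzi, Dembo and Eckmann \cite{ADE} carried the large deviation estimates of that theory over to a class of mass-action systems without siphons. Puhalskii \cite{Puh} identifies the limit through balance equations, again for a discrete family of classes. The recent proofs that weakly reversible systems are positive recurrent \cite{CC,PDZ} provide $\pi^V$ for each fixed $V$, and leave its limit aside.

The finiteness hypothesis is a real restriction. Already in the plane, verifying it leads to Dulac's problem on the finiteness of limit cycles. In three dimensions it fails at the end of a period-doubling cascade and in systems with infinitely many sinks. It cannot be read off a reaction graph.

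In this paper we prove that the limit exists without it. We keep two confinement conditions, (A1) and (A2) below, which can often be checked by inspecting the network. If the stoichiometric subspace has dimension at most three, \emph{nothing else is assumed}. In higher dimensions we exclude only one very degenerate kind of dynamics (Theorem~\ref{thm:main}). The object of study is the following.

\begin{definition}
Let $\pi^V$ be a stationary distribution of the stochastic model in volume $V$, written in concentrations. Its \emph{scaled non-equilibrium potential} is $\phi^V(x)=-V^{-1}\ln\pi^V(x)$.
\end{definition}

\begin{example}\label{ex:WR}
The Willamowski--R\"ossler network \cite{WR},
\[
X\rightleftharpoons 2X,\qquad X+Y\rightleftharpoons 2Y,\qquad Y\rightleftharpoons\emptyset,\qquad X+Z\rightleftharpoons\emptyset,\qquad Z\rightleftharpoons 2Z,
\]
is a standard model of chemical chaos. Simulations show equilibria, limit cycles, period doubling and strange attractors as its ten rate constants vary. There is no classification of its recurrent sets and no general formula for $\pi^V$. Our results show that, for \emph{every} choice of positive rate constants, $\phi^V$ converges on $\R^3_{>0}$ to a proper Lyapunov function. This function varies continuously with the rate constants, through all bifurcations. See Example~\ref{ex:WR2}. \hfill$\square$
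\end{example}

The proof compares two subsequential limits $U_1$ and $U_2$. In a stationary chain, the probability fluxes in the two directions across any cut are equal. We deduce that \emph{every} intermediate level set of $U_1-U_2$ contains a minimal set of the deterministic flow. A theorem of Sard type then shows that almost no level set can contain one, so $U_1=U_2$.

Both steps have precedents. Balance across cuts is the principle used for discrete families of classes in \cite{Puh}, and for finite graphs in \cite{SS}. Arguments of Sard type, with the same critical dimension three, appear in the work of Mather \cite{Mather} and of Fathi, Figalli and Rifford \cite{FFR} on the quotient Aubry set. The contribution here is to combine the two into a convergence theorem for stationary distributions, to extend the Sard argument to a large class of flows in every dimension, and to handle the boundary of the orthant, where the noise degenerates.

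Section~\ref{sec:background} sets up the models and the action functional. Section~\ref{sec:limitpoints} shows that subsequential limits are Lyapunov functions and satisfy flux balance. Section~\ref{sec:existence} proves that the limit exists and gives consequences.

\section{Reaction systems and preliminary results}\label{sec:background}

\subsection{The two models}

Consider $d$ species and finitely many reactions $\nu_k\to\nu_k'$, with $\nu_k,\nu_k'\in\Z^d_{\ge0}$, reaction vectors $\zeta_k=\nu_k'-\nu_k\neq0$ and rate constants $\kappa_k>0$. The stoichiometric subspace is $S=\operatorname{span}\{\zeta_k\}$, and its dimension is the \emph{rank} of the network. Fix $x_0\in\R^d_{>0}$ and put
\[
P=(x_0+S)\cap\R^d_{>0},\qquad \Pb=(x_0+S)\cap\R^d_{\ge0}.
\]
Gradients, Lebesgue measure and Lyapunov exponents are taken within $x_0+S$. The deterministic model is
\begin{equation}\label{eq:ode}
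\dot x=b(x)=\sum_k\lambda_k(x)\zeta_k,\qquad \lambda_k(x)=\kappa_kx^{\nu_k},
\end{equation}
and $\Phi_t$ denotes its flow. A \emph{minimal set} is a nonempty compact invariant subset of $\Pb$ that has no proper subset with these properties. Every nonempty compact invariant set contains one.

The stochastic model $X^V$ lives on $V^{-1}\Z^d_{\ge0}$. It jumps from $x$ to $x+\zeta_k/V$ at rate $V\lambda_k^V(x)$, where
\[
\lambda^V_k(x)=\kappa_k\prod_{i=1}^d\prod_{j=0}^{\nu_{ki}-1}\Big(x_i-\frac jV\Big).
\]
We allow the rate constants here to depend on $V$, as long as they converge to those in \eqref{eq:ode}. Thus $\lambda_k^V\to\lambda_k$ locally uniformly. By Kurtz's theorem, if $X^V(0)\to x\in\Pb$, then $X^V(t)\to\Phi_t x$ in probability, uniformly on compact intervals on which the solution exists.

The volume runs through a sequence $V\to\infty$ for which $\Pb$ meets $V^{-1}\Z^d$. The state space $\Gamma^V$ is the intersection of $\Pb$ with a coset of $V^{-1}\operatorname{span}_\Z\{\zeta_k\}$ in $V^{-1}\Z^d$. We let $\pi^V$ be any invariant probability distribution of $X^V$ on $\Gamma^V$, extended by zero. It satisfies
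\begin{equation}\label{eq:master}
\pi^V(x)\sum_k\lambda_k^V(x)=\sum_k\pi^V(x-\zeta_k/V)\,\lambda_k^V(x-\zeta_k/V).
\end{equation}
Bounded sets contain $O(V^d)$ states. The constants $c,C>0$ may change from line to line.

\subsection{Confinement}

A \emph{siphon} \cite{ADS} is a nonempty set of species such that each reaction with a product in the set also has a reactant in it. Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] There is no point of $\Pb$ at which all species of some siphon vanish.
\item[(A2)] For every $r>0$ there is an $R$ with $\pi^V(|x|>R)\le e^{-rV}$ for all large $V$.
\end{itemize}
Under (A1), every solution that starts in $\Pb$ lies in $P$ at positive times. Indeed, each coordinate is analytic in $t$ and satisfies $\dot x_i\ge-Cx_i$. It is therefore either positive for $t>0$ or identically zero, and the coordinates of the second kind would form a siphon. In particular, all minimal sets lie in $P$.

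Condition (A2) is necessary for a large deviation principle with compact level sets. It is trivial if $P$ is bounded. It also holds if there are $w\in\R^d_{>0}$ and $R$ such that, for large $V$,
\begin{equation}\label{eq:drift}
\sum_k\lambda_k^V(x)\big(e^{w\cdot\zeta_k}-1\big)\le-1\qquad\text{for }x\in\Gamma^V,\ |x|\ge R.
\end{equation}
For then the generator maps $F(x)=e^{Vw\cdot x}$ to a function that is at most $V(e^{CV}-F)$. The Foster--Lyapunov criteria \cite{MT} show that stationary distributions exist and satisfy $\pi^V(F)\le e^{CV}$, and (A2) follows from Markov's inequality.

\begin{lemma}\label{lem:interior}
There is a compact $K_0\subset P$ with $\pi^V(K_0)\ge1/4$ for large $V$. Moreover, $\sum_kn_k\zeta_k=0$ for some positive integers $n_k$.
\end{lemma}

\begin{proof}
Choose a compact $G\subset\Pb$ with $\pi^V(G)\ge1/2$ for large $V$. For small $t>0$, the set $\Phi_t(G)$ is compact in $P$. By stationarity and Kurtz's theorem, any compact neighborhood of it in $P$ will do for $K_0$.

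If there were no positive relation, Stiemke's lemma would give a vector $p$ with $p\cdot\zeta_k\ge0$ for all $k$ and strict inequality for some $k$. Then $\arctan(p\cdot X^V)$ would never decrease, and would increase with positive probability from each state in $K_0$. This contradicts stationarity. The relation can be taken integral because the $\zeta_k$ are.
\end{proof}

\subsection{Action and dominated functions}

For $p,v\in S$, define
\[
H(x,p)=\sum_k\lambda_k(x)\big(e^{p\cdot\zeta_k}-1\big),\qquad L(x,v)=\sup_{p\in S}\,\{p\cdot v-H(x,p)\}.
\]
By Lemma~\ref{lem:interior}, $|p|\le C\max_kp\cdot\zeta_k$ on $S$. For $x\in P$, the function $H(x,\cdot)$ is therefore superlinear, with positive definite Hessian. So $L$ is smooth and nonnegative on $P\times S$, and vanishes exactly when $v=b(x)$.

The \emph{action} of a piecewise $C^1$ path $\gamma$ in $P$ is $\I(\gamma)=\int L(\gamma,\dot\gamma)\,dt$. The \emph{quasi-potential} $Q(x,y)$ is the infimum of the action over such paths from $x$ to $y$, of any duration. It satisfies the triangle inequality, and $Q(x,\Phi_tx)=0$ for $t\ge 0$. If $\Phi_{[0,t]}x\subset P$, $t>0$ and $h\in S$ is small, then
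\begin{equation}\label{eq:quad}
Q(x+h,\Phi_tx)\le C|h|^2,\qquad Q(x,\Phi_tx+h)\le C|h|^2,
\end{equation}
locally uniformly in $x$ and $t$. To see this, add to the orbit a correction that is affine in time. The resulting path has $|\dot\gamma-b(\gamma)|\le C|h|$.

A function $u$ on $P$ is \emph{dominated} if $u(y)-u(x)\le Q(x,y)$ for all $x,y$. Examples are $Q(a,\cdot)$ and $-Q(\cdot,a)$. A dominated function does not increase along solutions. Hence it is constant on the $\omega$-limit set of each bounded solution, and in particular on each minimal set.

\begin{lemma}\label{lem:dom}
\begin{enumerate}
\item[(a)] A function $u$ is dominated if and only if it is locally Lipschitz and $H(x,\nabla u)\le0$ almost everywhere.
\item[(b)] Dominated functions are uniformly equicontinuous on bounded subsets of $P$. So they extend continuously to $\Pb$, and $Q$ extends continuously to $\Pb\times\Pb$.
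\item[(c)] Let $u$ be dominated, let $\eta>0$, and let $D\subset G\subset\Pb$ be compact sets such that $D$ contains no minimal set. Then there is a function $f$, smooth near $G$, with $|f-u|\le\eta$ on $G$ and $H(x,\nabla f)<0$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Locally $Q(x,y)\le C|x-y|$, so a dominated $u$ is locally Lipschitz. At a point of differentiability, $\nabla u\cdot v\le L(x,v)$ for all $v$, which means $H(x,\nabla u)\le0$. Conversely, Jensen's inequality shows that the mollifications $u_\eps$ satisfy $H(x,\nabla u_\eps)\le o(1)$ locally uniformly. Integrate $\nabla u_\eps\cdot\dot\gamma\le L+H$ along a path and let $\eps\to0$.

(b) If $H(x,p)\le0$, then $\lambda_k(x)e^{p\cdot\zeta_k}\le\sum_j\lambda_j(x)$ for each $k$. On bounded sets this gives $|p|\le C(1+|\ln\min_ix_i|)$. Put $x_\sigma=(1-\sigma)x+\sigma x_0$. Then $|u(x)-u(x_\sigma)|\le C\int_0^\sigma(1+|\ln t|)\,dt$. For fixed $\sigma>0$, the functions $x\mapsto u(x_\sigma)$ have a common Lipschitz constant on each bounded set. This proves (b).

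(c) Let $v(x)=u_\eps(x_\sigma)$, with $\eps$ small compared with $\sigma$. For $x\in G$, write $p=\nabla u_\eps(x_\sigma)$, and let $n$ be the largest order of a reaction. Since $x\le x_\sigma/(1-\sigma)$ in each coordinate,
\[
\sum_k\lambda_k(x)e^{p\cdot\zeta_k}\le(1-\sigma)^{-n}\sum_k\lambda_k(x_\sigma)e^{p\cdot\zeta_k}\le(1-\sigma)^{-n}\Big(\sum_k\lambda_k(x_\sigma)+o(1)\Big)
\]
as $\eps\to0$. By convexity, $H(x,\nabla v)\le(1-\sigma)H(x,p)\le C\sigma+o(1)$. Thus $|v-u|$ and the positive part of $H(x,\nabla v)$ can both be made as small as we like on $G$.

Next we use a standard construction of an escape function. Cut off $b$ outside a neighborhood of $D$, so that its flow is complete. Each $x\in D$ has a time $T>0$ with $\Phi_Tx\notin D$, since otherwise $D$ would contain a minimal set. Take a smooth $g\ge0$ with $g(x)>0$ and $\Phi_T(\operatorname{supp}g)\cap D=\emptyset$. The function $\chi_x=-\int_0^Tg\circ\Phi_{-t}\,dt$ satisfies $b\cdot\nabla\chi_x=-g$ on $D$. A finite sum of such functions has $b\cdot\nabla\chi<0$ on $D$. Since $H(x,p)=b(x)\cdot p+O(|p|^2)$, a small multiple of it, again called $\chi$, has $H(x,\nabla\chi)\le-c$ on $D$.

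Set $f=(1-\alpha)v+\alpha\chi$. Choose first $\alpha>0$ small and then $v$. Convexity of $H$ gives the claim.
\end{proof}

\section{Limit points of the scaled potential}\label{sec:limitpoints}

For a function $U$ on $\Pb$ and sets $O,O'\subset\Pb$, let
\[
B_U(O,O')=\inf\{U(x)+Q(x,y):x\in O,\ y\in O'\}.
\]
This will be the exponential order of the stationary flux from $O$ to $O'$, provided that the chain cannot linger between them.

\begin{definition}\label{def:balanced}
A \emph{balanced potential} is a dominated function $U$ on $\Pb$, with compact sublevel sets and $\min U=0$, that has the following property. Let $O,O'$ be nonempty relatively open subsets of $\Pb$ with disjoint closures. Suppose that, for some $r>B_U(O,O')$, every minimal set in $\{U\le r\}$ meets $O\cup O'$. Then
\begin{equation}\label{eq:balance}
B_U(O',O)=B_U(O,O').
\end{equation}
\end{definition}

It suffices to check ``$\le$'' in \eqref{eq:balance}, because the roles of $O$ and $O'$ can then be exchanged. The definition involves only $H$ and the class $P$.

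\begin{theorem}\label{thm:limitpoints}
Assume {\rm(A1)} and {\rm(A2)}. Every subsequence of volumes has a further subsequence along which $\phi^V$ converges locally uniformly on $P$. Each such limit $U$ is a balanced potential, and along the subsequence $\pi^V$ satisfies the large deviation principle on $\Pb$ with rate function $U$. Moreover, $U$ is a Lyapunov function in the following sense.
\begin{enumerate}
\item[(1)] $U$ does not increase along solutions of \eqref{eq:ode}. If $U(\Phi_tz)=U(z)$ for some $t>0$, then the backward orbit of $z$ exists for all time, is bounded and lies in $P$, and $U$ is constant on it.
\item[(2)] Let $A\subset P$ be an asymptotically stable equilibrium or periodic orbit. In a neighborhood of $A$, the function $U-U(A)$ is positive and strictly decreasing along solutions off $A$. If $A$ attracts all of $P$, this holds on all of $\Pb$.
\end{enumerate}
\end{theorem}

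\begin{proof}
\emph{Step 1: compactness.} On compact subsets of $P$, equation \eqref{eq:master} gives $\pi^V(x+\zeta_k/V)\ge c\,\pi^V(x)$. By Lemma~\ref{lem:interior}, the vectors of a basis of $\operatorname{span}_\Z\{\zeta_k\}$, and their negatives, are sums of reaction vectors. So two states $x,y$ in a compact convex subset of $P$ are joined by $O(V|x-y|)$ reactions that stay within $O(1/V)$ of the segment between them. Some state in $K_0$ has mass at least $cV^{-d}$. It follows that $\phi^V$ is finite, nonnegative, bounded and Lipschitz on compact subsets of $P$, uniformly for large $V$.

By the Arzel\`a--Ascoli theorem there is a subsequential limit $U$, and $\min U=0$. We work along this subsequence from now on. By (A2), $U(x)\to\infty$ as $|x|\to\infty$.

\smallskip
\emph{Step 2: the Hamilton--Jacobi equation and the boundary.} This is the usual argument for monotone schemes; compare \cite{GL}. At a state of positive mass, \eqref{eq:master} reads
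\begin{equation}\label{eq:scheme}
\sum_k\lambda_k^V(x-\zeta_k/V)\,e^{V(\phi^V(x)-\phi^V(x-\zeta_k/V))}=\sum_k\lambda_k^V(x),
\end{equation}
where terms with $x-\zeta_k/V\notin\Gamma^V$ are omitted. Let $\theta$ be $C^1$, and suppose $U-\theta$ has a local maximum at $z\in P$. We may assume the maximum is strict. Evaluating \eqref{eq:scheme} at nearby maximizers of $\phi^V-\theta$ gives $H(z,\nabla\theta(z))\le0$. By Lemma~\ref{lem:dom}, $U$ is dominated and extends continuously to $\Pb$.

Now let $x^V\in\Gamma^V$ converge to $x\in\Pb$. For small $t>0$, let $G\subset P$ be a small closed ball around $\Phi_tx$. Stationarity and Kurtz's theorem give $\pi^V(G)\ge\pi^V(x^V)/2$ for large $V$, so $\liminf\phi^V(x^V)\ge\min_GU$. Shrink $G$ and let $t\to0$. We obtain
\begin{equation}\label{eq:upper}
\pi^V(x)\le e^{-V(U(x)-o(1))}\qquad\text{uniformly on compact subsets of }\Pb.
\end{equation}
Together with Step 1 and (A2), this gives the large deviation principle.

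Suppose that $U-\theta$ has a strict local minimum, relative to $\Pb$, at $z\in\Pb$. By \eqref{eq:upper} and the convergence on $P$, there are local minimizers of $\phi^V-\theta$ that converge to $z$. Evaluate \eqref{eq:scheme} at these points. Since the omitted terms of the limiting sum are nonnegative, we find that
\begin{equation}\label{eq:super}
H(z,\nabla\theta(z))\ge0\quad\text{whenever $U-\theta$ has a local minimum over $\Pb$ at $z$.}
\end{equation}
(A minimum is made strict by subtracting $|x-z|^2$ from $\theta$.)

\smallskip
\emph{Step 3: balance.} Let $O,O',r$ be as in Definition~\ref{def:balanced}, and put $\beta=B_U(O,O')<r$. Let $N$ and $N'$ be the finite sets of states in $O\cap\{U<r\}$ and $O'\cap\{U<r\}$. Run the chain in stationarity. Call a jump out of $N$ a \emph{crossing} if the chain then visits $N'$ before returning to $N$. Let $J$ be the mean number of crossings per unit time, and define $J'$ with $N$ and $N'$ exchanged. The two kinds of crossing alternate, so
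\begin{equation}\label{eq:flux}
J=J'.
\end{equation}

We first bound $J$ from below. Fix $0<\eta<r-\beta$, and choose a path $\gamma\colon[0,T]\to P$ from $O$ to $O'$ with $U(\gamma(0))+\I(\gamma)<\beta+\eta$. Since $U$ is dominated, both ends of $\gamma$ lie in $\{U<r\}$. Let $p(t)$ solve $\dot\gamma=\nabla_pH(\gamma,p)$. Start the chain at states $x^V\to\gamma(0)$, and multiply the rate of reaction $k$ by $e^{p(t)\cdot\zeta_k}$. Under the new law the chain converges to $\gamma$, by the law of large numbers. Also, $V^{-1}$ times the logarithm of the likelihood ratio of the old law to the new converges in probability to $-\int(p\cdot\dot\gamma-H(\gamma,p))\,dt=-\I(\gamma)$. Therefore
\begin{equation}\label{eq:Jlower}
JT\ge\pi^V(x^V)\,\PP_{x^V}\big(X^V(T)\in N'\big)\ge e^{-V(\beta+\eta+o(1))}.
\end{equation}

Next we bound $J'$ from above. Consider the crossings from $N'$ during which the chain leaves $\{U<r\}$. Their rate is at most the rate of jumps out of $\{U<r\}$. Such jumps start from states where $U=r-o(1)$, so by \eqref{eq:upper} this rate is at most $e^{-V(r-o(1))}$.

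For the other crossings, apply Lemma~\ref{lem:dom}(c) with
\[
u=-\inf_{y\in O}Q(\cdot,y),\qquad D=\{U\le r\}\setminus(O\cup O'),\qquad G=\{U\le r+1\}.
\]
The generator maps $e^{Vf}$ to $V(H(x,\nabla f)+o(1))e^{Vf}$, which is negative at the states in $D$ when $V$ is large. So $e^{Vf(X^V)}$ is a supermartingale until the chain enters $N\cup N'$ or leaves $\{U<r\}$. Since $u=0$ on $N$, the probability that the chain started at $y$ is stopped in $N$ is at most $e^{V(u(y)+2\eta)}$. Multiply this by the stationary rate of jumps from $x\in N'$ to $y$, sum over $x$ and $y$, and use \eqref{eq:upper}. Altogether,
\begin{equation}\label{eq:Jupper}
J'\le e^{-V(r-o(1))}+e^{-V(B_U(O',O)-2\eta-o(1))}.
\end{equation}
Combining \eqref{eq:flux}--\eqref{eq:Jupper} and letting $\eta\to0$ gives $\min\{r,B_U(O',O)\}\le\beta$. As $r>\beta$, we have $B_U(O',O)\le\beta$. So $U$ is a balanced potential.

\smallskip
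\emph{Step 4: proof of (1).} Monotonicity holds because $U$ is dominated. Suppose $U(\Phi_tz)=U(z)$ with $t>0$. A point $x\in\Pb$ near $z$ can follow the flow for time $t/2$ and then join the orbit of $z$. By \eqref{eq:quad},
\begin{equation}\label{eq:below}
U(x)\ge U(z)-K|x-z|^2
\end{equation}
for some $K>0$.

Assume that $\Sigma=\{i:z_i=0\}$ is nonempty. By \eqref{eq:below}, we may apply \eqref{eq:super} to $\theta(x)=-K|x-z|^2-\sum_{i\in\Sigma}x_i$. Every reaction with $\lambda_k(z)>0$ has $\sum_{i\in\Sigma}\zeta_{ki}\ge0$. For at least one such reaction the sum is positive, because $\Sigma$ is not a siphon. Hence $H(z,\nabla\theta(z))<0$, a contradiction. So $z\in P$.

We may assume $b(z)\ne0$. We claim that $U(\Phi_{-\delta}z)=U(z)$ for some $\delta>0$. Suppose not. Take coordinates $(\tau,\xi)$ centered at $z$ in which $b=\partial_\tau$. The argument for \eqref{eq:below}, applied along the orbit, gives $U(\tau,\xi)\ge U(z)-K|\xi|^2$ near $z$, for a new constant $K$. On the box $|\tau|\le\delta$, $|\xi|\le\rho$, put
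\[
\theta=U(z)+\eps(\delta/2-\tau)-(2K+M\tau)|\xi|^2,\qquad\text{where }M\delta\le K/2.
\]
Then
\[
H(x,\nabla\theta)\le-\eps-M|\xi|^2+C\big(\eps^2+M^2|\xi|^4+K^2|\xi|^2\big).
\]
Choose $M$ large, and then $\delta$, $\rho$ and $\eps$ small, in that order. The right side is then negative on the box. Also $U-\theta$ is positive on the boundary of the box. On the face $\tau=\delta$ it is at least $\eps\delta/2$. On $|\xi|=\rho$ it is at least $K\rho^2/2-3\eps\delta/2$. On the face $\tau=-\delta$ it is positive because $U(\Phi_{-\delta}z)>U(z)$. But $U-\theta<0$ at $z$, so there is an interior minimum. This contradicts \eqref{eq:super} and proves the claim.

Now follow the orbit backwards for as long as $U$ stays constant. It remains in the compact set $\{U=U(z)\}$. If this piece of orbit had a first point, that point would lie in $P$, and the claim would extend the piece further. This proves (1).

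\smallskip
\emph{Step 5: proof of (2).} By the converse Lyapunov theorem \cite{Wilson}, there is a smooth proper function $\chi\ge0$ on the basin of $A$ that vanishes only on $A$ and has $b\cdot\nabla\chi<0$ off $A$. For small $\ell>0$, let $O=\{\chi<\ell/2\}$ and $O'=\Pb\setminus\{\chi\le\ell\}$. There is no minimal set between them, so \eqref{eq:balance} applies.

On $\{\ell/2\le\chi\le\ell\}$ we have $H(x,\alpha\nabla\chi)\le0$ for some $\alpha>0$. Hence every path from $O$ to $O'$ has action at least $\alpha\ell/2$. Also $U\ge U(A)$ on the basin, and points with $\chi=\ell$ flow into $O$. Thus
\[
\min_{\chi=\ell}U\ \ge\ B_U(O',O)=B_U(O,O')\ \ge\ U(A)+\alpha\ell/2.
\]
Let $z$ lie in the neighborhood $\{\chi<\ell,\ U<U(A)+\alpha\ell/2\}$ of $A$, and suppose $U(\Phi_tz)=U(z)$ with $t>0$. By (1), the backward orbit of $z$ never reaches $\{\chi=\ell\}$, which forces $z\in A$. So $U$ decreases strictly to $U(A)$ along every other solution starting in this neighborhood. If $A$ attracts all of $P$, then it contains every bounded complete orbit, and (1) gives the global statement.
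\end{proof}

\section{Existence of the limit}\label{sec:existence}

\subsection{The main theorem}

On a minimal set other than an equilibrium, every ergodic invariant probability measure has a zero Lyapunov exponent in the direction of the flow.

\begin{definition}
A minimal set is \emph{neutral} if it is neither an equilibrium nor a periodic orbit, and every ergodic invariant probability measure on it has at least two zero Lyapunov exponents, counted with multiplicity.
\end{definition}

Write $\HH^n$ for $n$-dimensional Hausdorff measure, and consider the following condition.
\begin{itemize}
\item[(T)] There are countably many $\omega$-limit sets of bounded solutions, and a set $E$ of $\sigma$-finite $\HH^3$-measure, such that each neutral minimal set is contained in one of those $\omega$-limit sets or in $E$.
\end{itemize}
\emph{Condition {\rm(T)} always holds if the rank is at most three}: take $E=P$. In any rank, it places no restriction on equilibria, periodic orbits or hyperbolic dynamics.

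\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that the network has rank at most three or, more generally, that {\rm(T)} holds. Then there is exactly one balanced potential $U$, and
\[
\lim_{V\to\infty}-\frac1V\ln\pi^V(x^V)=U(x)\qquad\text{whenever }x^V\in\Gamma^V\text{ and }x^V\to x\in P.
\]
The distributions $\pi^V$ satisfy the large deviation principle on $\Pb$ with rate function $U$, and $U$ is a Lyapunov function with properties {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:limitpoints}.
\end{theorem}

In particular, the limit does not depend on the choice of $\Gamma^V$ or $\pi^V$. The proof rests on two lemmas, in which the Markov chain plays no part.

\begin{lemma}\label{lem:ivt}
Let $U_1,U_2$ be balanced potentials, and put $\psi=U_1-U_2$. If $\inf\psi<t<\sup\psi$, then the level set $\{\psi=t\}$ contains a minimal set.
\end{lemma}

\begin{proof}
Suppose not. Pick $x_+,x_-$ with $\psi(x_-)<t<\psi(x_+)$, and pick $r>U_i(x_+)+Q(x_+,x_-)$ for $i=1,2$. The set $G=\{U_1\le r\}\cup\{U_2\le r\}$ is compact.

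For small $\eps>0$, the set $G\cap\{|\psi-t|\le\eps\}$ contains no minimal set. Otherwise the largest invariant subsets of these sets would form a nested family of nonempty compact sets. Their intersection would contain a minimal set on which $\psi=t$.

Fix such an $\eps$, small enough that $x_+\in O:=\{\psi>t+\eps\}$ and $x_-\in O':=\{\psi<t-\eps\}$. Then $B_{U_i}(O,O')<r$, and every minimal set in $G$ meets $O\cup O'$. So \eqref{eq:balance} holds for both $U_1$ and $U_2$. From the definitions of $O$ and $O'$,
\[
t+\eps\ \le\ B_{U_1}(O,O')-B_{U_2}(O,O')\ =\ B_{U_1}(O',O)-B_{U_2}(O',O)\ \le\ t-\eps,
\]
which is absurd.
\end{proof}

\begin{lemma}\label{lem:sard}
Assume {\rm(A1)} and {\rm(T)}, and let $\psi=U_1-U_2$ be a difference of dominated functions. The values that $\psi$ takes on minimal sets form a set of Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $\mathcal M\subset P$ be the union of all minimal sets, and let $K\subset P$ be compact. Choose $\delta>0$ such that $\Phi_{[-\delta,\delta]}K$ is compact in $P$. For $x\in\mathcal M\cap K$, each $U_i$ is constant on the orbit of $x$. So for $y$ near $x$, \eqref{eq:quad} gives
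\[
U_i(y)-U_i(x)\le Q(\Phi_{-\delta}x,y)\le C|x-y|^2,\qquad U_i(x)-U_i(y)\le Q(y,\Phi_\delta x)\le C|x-y|^2.
\]
Hence
\begin{equation}\label{eq:holder}
|\psi(x)-\psi(y)|\le C_K|x-y|^2\qquad\text{for }x,y\in\mathcal M\cap K.
\end{equation}
We consider the three kinds of minimal sets in turn.

\smallskip
\emph{Equilibria and periodic orbits.} The set $\{(x,T)\in P\times(0,\infty):\Phi_Tx=x\}$ is a real analytic subset of the domain of the flow. It is therefore a countable union of connected analytic submanifolds \cite{BM}. By \eqref{eq:holder}, $\psi(x)$ has derivative zero along every $C^1$ curve in one of these submanifolds. So $\psi$ takes only countably many values on equilibria and periodic orbits.

\smallskip
\emph{Minimal sets that carry a hyperbolic measure.} Let $M$ be a minimal set, not an equilibrium, that carries an ergodic measure with exactly one zero exponent. We apply Pesin's stable manifold theorem \cite{BP} to the time-one map. Through almost every $x\in M$ it provides $C^1$ stable and unstable discs, whose tangent spaces at $x$ form a direct sum with $\R\, b(x)$ equal to $S$. Orbits in the first disc approach $M$ in forward time, and orbits in the second approach $M$ in backward time. Choose one such $x$ and thicken the stable disc along the flow. We obtain $C^1$ embeddings $\iota^s_M$ and $\iota^u_M$ of closed discs of complementary dimensions, which cross transversally at their centers.

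Suppose $\psi$ took uncountably many values on such sets. Choose one set $M$ for each value. Uncountably many of them have discs of the same dimensions. The space of pairs of $C^1$ maps is separable, so some pair $(\iota^s_M,\iota^u_M)$ is an accumulation point of the others. Transversal intersections persist under $C^1$ perturbation. Hence there is a chosen $M'\ne M$ such that $\iota^u_M$ meets $\iota^s_{M'}$ and $\iota^u_{M'}$ meets $\iota^s_M$. There are then orbits from $M$ to $M'$ and from $M'$ to $M$. Monotonicity gives $U_i(M)=U_i(M')$ for $i=1,2$, so $\psi(M)=\psi(M')$, a contradiction. These sets also contribute only countably many values.

\smallskip
\emph{Neutral minimal sets.} Each $\omega$-limit set in (T) contributes one value. It remains to treat the neutral sets contained in $E$. Write $E\cap\mathcal M=\bigcup_nE_n$, where each $E_n$ has finite $\HH^3$-measure and lies in a compact subset of $P$.

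We use the proof of Eilenberg's inequality, with \eqref{eq:holder} in place of a Lipschitz bound. Fix $n$. For each $j$, cover $E_n$ by subsets $F_{ji}$ of diameters $r_{ji}\le1/j$, with $\sum_ir_{ji}^3\le C$. By \eqref{eq:holder}, $\psi(F_{ji})$ lies in an interval $I_{ji}$ of length at most $Cr_{ji}^2$. The function $g_j=\sum_ir_{ji}\mathbf 1_{I_{ji}}$ therefore satisfies $\int g_j\,dt\le C$. By Fatou's lemma,
\[
\HH^1\big(E_n\cap\{\psi=t\}\big)\le\liminf_{j\to\infty}g_j(t)<\infty\qquad\text{for almost every }t.
\]
So, for almost every $t$, the set $E\cap\mathcal M\cap\{\psi=t\}$ has $\sigma$-finite $\HH^1$-measure.

On the other hand, a minimal set that is neither an equilibrium nor a periodic orbit contains uncountably many orbits. Indeed, by recurrence it meets a small transversal in a nonempty locally compact set without isolated points. This set is uncountable, whereas each orbit meets the transversal countably often. The orbits are disjoint Borel sets of positive length, so the $\HH^1$-measure of the minimal set is not $\sigma$-finite. Thus, for almost every $t$, no neutral minimal set in $E$ lies in $\{\psi=t\}$.
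\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:limitpoints}, a balanced potential exists. Let $U_1$ and $U_2$ be two of them. By Lemma~\ref{lem:ivt}, the values of $U_1-U_2$ on minimal sets cover the open interval between its infimum and its supremum. By Lemma~\ref{lem:sard}, this interval is empty. So $U_1-U_2$ is constant, and the constant is zero because both functions have minimum zero. All limit points in Theorem~\ref{thm:limitpoints} therefore coincide, and the whole sequence converges.
\end{proof}

\subsection{Consequences and examples}

In low rank, the potential cannot jump at a bifurcation, however the recurrent sets change.

\begin{corollary}\label{cor:cont}
Suppose that the rank is at most three and {\rm(A1)} holds. Suppose also that $P$ is bounded, or that \eqref{eq:drift} holds locally uniformly in $\kappa$. Then the limit $U_\kappa$ exists for all positive rate constants $\kappa$, and $(\kappa,x)\mapsto U_\kappa(x)$ is continuous.
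\end{corollary}

\begin{proof}
Existence is Theorem~\ref{thm:main}. Let $\kappa^n\to\kappa$, and let $K\subset P$ be compact. Choose increasing volumes $V_n$ such that the scaled potential for $(\kappa^n,V_n)$ is within $1/n$ of $U_{\kappa^n}$ at the states in $K$. We allowed the rate constants to depend on the volume, so Theorem~\ref{thm:main} applies to this sequence and shows that these potentials converge to $U_\kappa$. By Lemma~\ref{lem:dom}(b), whose estimates are locally uniform in $\kappa$, the functions $U_{\kappa^n}$ are equicontinuous on bounded sets. Hence $U_{\kappa^n}\to U_\kappa$ locally uniformly on $\Pb$.
\end{proof}

Uniqueness also lets us identify the limit by checking a candidate. We show in this way that the spanning tree formula of Freidlin and Wentzell needs only the attractors. The boundaries of their basins may be fractal and may contain infinitely many recurrent classes.

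\begin{corollary}\label{cor:tree}
In the setting of Theorem~\ref{thm:main}, let $M_1,\dots,M_n$ be minimal sets. Suppose that, for a dense set of $x\in P$, the $\omega$-limit set of $x$ contains one of them. Choose $a_i\in M_i$. Let $W_i$ be the minimum of $\sum_{(j\to k)}Q(a_j,a_k)$ over all spanning trees on $\{1,\dots,n\}$ directed towards $i$. Then
\[
U(x)=\min_i\{W_i+Q(a_i,x)\}-\min_iW_i.
\]
In particular, $U=Q(a_1,\cdot)$ when $n=1$.
\end{corollary}

\begin{proof}
Subtract a constant so that $\min_iW_i=0$, and let $\widetilde U$ be the right side. It is dominated and has minimum zero. Its sublevel sets are compact because $Q(a_i,\cdot)\ge U-U(a_i)$. We verify \eqref{eq:balance} for $\widetilde U$, using two facts.

First, $Q$ vanishes on each $M_i\times M_i$, and by continuity $\min_iQ(y,a_i)=0$ for every $y\in\Pb$. Second, for each nonempty proper subset $I$ of the indices,
\begin{equation}\label{eq:finite}
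\min_{i\in I,\,j\notin I}\{W_i+Q(a_i,a_j)\}=\min_{k\notin I,\,l\in I}\{W_k+Q(a_k,a_l)\}.
\end{equation}
This follows from the Markov chain tree theorem \cite[Chapter~6]{FW} and flux balance for the finite chain with rates $e^{-Q(a_i,a_j)/\eps}$, on letting $\eps\to0$.

Let $O,O',r$ be as in Definition~\ref{def:balanced}, and write $B=B_{\widetilde U}$. Take $x\in O$ and $y\in O'$ with $\beta:=\widetilde U(x)+Q(x,y)<r$. We show that $B(O',O)\le\beta$. Choose $i$ with $\widetilde U(x)=W_i+Q(a_i,x)$, and $j$ with $Q(y,a_j)=0$. Let $I$ be the set of $k$ for which $M_k$ meets $O$. If $k\notin I$ and $W_k\le\beta$, then $M_k\subset\{\widetilde U\le r\}$, so $M_k$ meets $O'$. There are three cases.
\begin{itemize}
\item If $j\in I$, then $B(O',O)\le\widetilde U(y)\le\beta$.
\item If $i\notin I$, then $M_i$ meets $O'$, and $B(O',O)\le W_i+Q(a_i,x)\le\beta$.
\item If $i\in I$ and $j\notin I$, then $W_i+Q(a_i,a_j)\le\beta$. By \eqref{eq:finite}, there are $k\notin I$ and $l\in I$ with $W_k+Q(a_k,a_l)\le\beta$. Since $M_k$ meets $O'$ and $M_l$ meets $O$, again $B(O',O)\le\beta$.
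\end{itemize}
So $\widetilde U$ is balanced, and $\widetilde U=U$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:WR2}
Return to the network of Example~\ref{ex:WR}, which has rank three. The reactions $\emptyset\to Y$ and $\emptyset\to X+Z$ rule out siphons. With $w=(1,1,1)$, the left side of \eqref{eq:drift} is at most
\[
C(1+x+z)-c\,(x^2+y+z^2),
\]
which tends to $-\infty$, locally uniformly in $\kappa$. So Corollary~\ref{cor:cont} applies for all rate constants. Suppose that, for given rate constants, a dense set of initial conditions has the same $\omega$-limit set, chaotic or not. Then Corollary~\ref{cor:tree} shows that the limit is $Q(a,\cdot)$, for any point $a$ of that set. \hfill$\square$
\end{example}

\begin{example}
Consider an open reactor. The network contains $\emptyset\rightleftharpoons S_i$ for every species $S_i$, and there is a vector $w\in\R^d_{>0}$ of molecular weights with $w\cdot\zeta_k\le0$ for all other reactions. There are no siphons, and the left side of \eqref{eq:drift} is at most $C-c|x|$. Hence the limit exists for every open reactor with at most three species, whatever its reactions and rate constants. The same is true of every mass-conserving network of rank at most three that satisfies (A1), with any number of species.

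In higher rank, the limit exists for these networks in each of the following cases:
\begin{itemize}
\item every solution approaches the set of equilibria or a periodic orbit, however many and however degenerate these are;
\item every ergodic invariant measure, other than those on equilibria and periodic orbits, is hyperbolic;
\item the global attractor has Hausdorff dimension less than three.
\end{itemize}
In the first two cases there are no neutral minimal sets. In the third, take $E$ to be the global attractor. \hfill$\square$
\end{example}

\section{Discussion}

Under (A1) and (A2), the correspondence found in \cite{ACGW} needs no balance condition on the rate constants and no formula for the stationary distribution. In rank at most three it holds without exception. In higher rank all limit points are still Lyapunov functions. By Lemma~\ref{lem:ivt} and the proof of Lemma~\ref{lem:sard}, convergence can fail only if the flow has a continuum of neutral minimal sets, no two of them in a common $\omega$-limit set, whose union is not $\sigma$-finite for $\HH^3$.

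We make no claim of convergence when (T) fails or when a siphon can be emptied. Near a siphon the chain can spend long periods with few molecules of some species, and our estimate of the flux by the macroscopic action does not apply there. In particular, Theorem~\ref{thm:main} does not contain the complex balanced theorem of \cite{ACGW} for networks with siphons. Some boundary hypothesis is needed in general: for $\emptyset\leftarrow X\rightleftharpoons 2X$ the only stationary distribution is the point mass at zero. Finally, the limit is locally Lipschitz on $P$, and we do not claim that it is differentiable. The Lyapunov property is meant along trajectories, as stated in Theorem~\ref{thm:limitpoints}.

\end{document}
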